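\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\St}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tdist}{\widetilde{\operatorname{dist}}{}^2}

\begin{document}

\title[Dynamic Stability of Capillary Drops]{A Short Proof of the Dynamic Stability of Equilibrium Capillary Drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Feldman and Kim on quasi-static capillary drops. If the initial wetted set has the $\rho$-reflection property and the volume is large compared with $\rho^{N+1}$, then energy solutions exist for all time, satisfy the contact angle law in the viscosity sense, and converge modulo translation to the round drop. The main observation is that, by polarization, each step of the minimizing movement scheme preserves $\rho$-reflection exactly. The proof uses neither a comparison principle for the evolution nor free boundary regularity theory, and it allows a larger range of $\rho$.
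\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns nonnegative solutions $u(x,t)$, defined on $\R^N\times[0,\infty)$, of
\begin{equation}\label{PV}\tag{P-V}
\left\{\begin{array}{lll}
-\Delta u=\lambda(t)&\text{ in }&\Omega_t:=\{u(\cdot,t)>0\},\\[4pt]
\mathcal V=|Du|^2-1&\text{ on }&\Gamma_t:=\partial\Omega_t .
\end{array}\right.
\end{equation}
Here $\mathcal V$ is the speed of $\Gamma_t$ in the outward normal direction, and $\lambda(t)$ is determined by requiring $\int u(\cdot,t)\,dx$ to equal a given number $V>0$. One thinks of $u$ as the height of a drop, of $\Omega_t$ as the wetted set, and of $\Gamma_t$ as the contact line.

\medskip

A drop at rest satisfies
\begin{equation}\label{EQ}\tag{EQ}
-\Delta u=\lambda\ \text{ in }\{u>0\},\qquad |Du|=1\ \text{ on }\partial\{u>0\}.
\end{equation}
By Serrin's theorem \cite{Serrin}, the smooth connected equilibria of volume $V$ are the translates of
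\[
u_*(x)=\frac{(r_*^2-|x|^2)_+}{2r_*},\qquad r_*=\Big(\frac{(N+2)V}{|B_1|}\Big)^{\frac1{N+1}} .
\]
Throughout, $B_s$ is the open ball of radius $s$ about the origin. Feldman and Kim \cite{FK} proved that these equilibria attract a large class of drops, described by a moving plane condition which they called \emph{$\rho$-reflection} (Definition~\ref{def:reflection}). Our purpose is to give a simpler proof of their result. Put
\[
\rho_*:=3^{-\frac{N+2}{N+1}}\,r_* .
\]

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $0<\rho<\rho_*$, and let $\Omega_0\supset\overline{B_\rho}$ have $\rho$-reflection.
\begin{itemize}
\item[(a)] Problem \eqref{PV} has a global energy solution starting from $\Omega_0$. Every such solution is a H\"older continuous viscosity solution, and its wetted sets have $\rho$-reflection and are uniformly star-shaped.
\item[(b)] As $t\to\infty$, every such solution converges uniformly to $u_*$, and its wetted set converges to $B_{r_*}$ in Hausdorff distance, both modulo translation.
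\end{itemize}
\end{thm}

\begin{rem}
The threshold obtained in \cite{FK} has $5$ in place of $3$ in the formula for $\rho_*$. The range $\rho\le\frac1{10}V^{1/(N+1)}$ announced in the introduction of that paper is also covered, since $|B_1|\le2^N$. The two statements are compared in detail in Remark~\ref{rem:compare}.
\end{rem}

\begin{rem}
Later work on \eqref{PV} includes Guidotti's perturbative stability result \cite{Guidotti} and Feldman's exponential rate for solutions that are assumed to stay regular \cite{Feldman}. Convexity cannot take the place of $\rho$-reflection, because the flow can destroy it instantly \cite{CW}. I.~Kim and Kwon \cite{IKK} have used $\rho$-reflection to study volume preserving mean curvature flow.
\end{rem}

\subsection{The Model}
In the quasi-static approximation \cite{Greenspan}, the wetted set determines the drop. For a nonempty bounded open set $\Omega$, let $u[\Omega]$ minimize $\int|Dv|^2$ among $v\in H^1_0(\Omega)$ with $\int v=V$, and extend it by zero. In $\Omega$ this function is positive and $-\Delta u[\Omega]$ is a constant $\lambda[\Omega]>0$. The energy of the drop is
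\[
\J(\Omega):=\int|Du[\Omega]|^2+|\Omega|=\lambda[\Omega]V+|\Omega|,
\]
and \eqref{PV} is formally its gradient flow. The multiplier $\lambda[\Omega]$ does not increase when $\Omega$ is enlarged. Scaling and direct computation give
\begin{equation}\label{eq:lambda}
\lambda[a\Omega]=\frac{\lambda[\Omega]}{a^{N+2}},\qquad
\lambda[B_s]=\frac Ns\Big(\frac{r_*}s\Big)^{N+1},\qquad
\lambda[B_{3s}]=\frac Ns\Big(\frac{\rho_*}s\Big)^{N+1}.
\end{equation}
We will also use the derivative of the energy under dilations,
\[
G(\Omega):=\frac d{da}\Big|_{a=1}\J(a\Omega)=N|\Omega|-(N+2)\lambda[\Omega]V .
\]

\subsection{Main challenges and strategy}
Since $\lambda(t)$ depends on the whole wetted set, ordered wetted sets need not stay ordered. A bound on $\J$ also gives little compactness. Feldman and Kim gain compactness by confining a minimizing movement scheme to star-shaped sets, and must then show that the confinement has no effect in the limit. To do so they freeze $\lambda(t)$ and build a second solution by Perron's method. One comparison theorem shows that this solution keeps $\rho$-reflection, and another identifies it with the limit of the scheme. To recognize the long time limit as a ball they use De Silva's regularity theorem \cite{DeSilva}, the hodograph transform \cite{KN}, and Serrin's theorem.

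\medskip

We show instead that the confinement has no effect on a single time step. Remove it, and polarize a minimizer across a hyperplane that misses $\overline{B_\rho}$. The Dirichlet integral, the volume and the wetted area are unchanged, while the distance term strictly decreases unless the set was already polarized. So the unconfined minimizers have $\rho$-reflection, and they turn out to be exactly the minimizers of the confined problem. They may be compared with arbitrary local perturbations, and this gives the viscosity property directly. No second solution is needed.

\medskip

For the long time limit we use Weinberger's $P$-function \cite{Weinberger}. Its two inputs are $|Du|\le1$ and $G\le0$, and here neither requires a smooth boundary. The first follows from the supersolution property by doubling variables, a standard device (see \cite{IL}). The second follows by comparing each step of the scheme with its own dilates. Figalli and Zhang \cite{FZ} have carried out Weinberger's argument for distributional solutions in rough domains, where they obtain these inputs from geometric measure theory.

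\medskip

Polarization is classical; see Brock and Solynin \cite{BrS}. The work closest to our use of it is that of E.~Kim and Kwon \cite{EKK}, who showed with an energy competitor that volume preserving flat mean curvature flows keep a reflection inequality. To make the competitor strictly better they assume a strict inequality at time zero. Here strictness is automatic, because an open family of hyperplanes is available (Lemma~\ref{lem:reflection}(a)).

The other steps adapt known arguments. Discrete barrier properties for \eqref{PV} are due to Grunewald and Kim \cite{GK}, the competitors being of the kind used for the Alt--Caffarelli functional \cite{AC}. The passage to the limit is a consistency argument in the manner of \cite{BaS}. The radial barrier, the use of $L^2$ distances between radial graphs, and the use of time translates all come from \cite{FK}. Each of these steps is proved below. Apart from basic facts on Sobolev functions and the maximum principle, we quote only the boundary H\"older estimate \eqref{eq:holder}.

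\subsection{Outline of the paper}
Section~\ref{sec:eq} gives a criterion for a drop to be round. Section~\ref{sec:visc} defines viscosity solutions and $\rho$-reflection, and states three elementary geometric lemmas which are proved in the Appendix. Section~\ref{sec:flow} contains the analysis of the scheme. The main theorem is stated in full and proved in Section~\ref{sec:conv}.

\section{The Equilibrium Problem}\label{sec:eq}

The following form of Serrin's theorem asks only for the supersolution half of \eqref{EQ} and for one scalar inequality.

\begin{thm}\label{thm:round}
Let $\Omega$ be bounded, open and connected, and let $u=u[\Omega]$ be continuous on $\R^N$. Assume that
\begin{enumerate}[(i)]
\item $|D\phi(y)|\le1$ whenever $y\in\partial\Omega$ and $\phi$ is a $C^2$ function with $\phi\le u$ near $y$, $\phi(y)=0$ and $\Delta\phi(y)>0$;
\item $G(\Omega)\le0$.
\end{enumerate}
Then $\Omega$ is a ball of radius $r_*$.
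\end{thm}

\begin{proof}
1. We first show that $u$ is $1$-Lipschitz. If not, then for some $L>1$ the function $u(x)-u(y)-L|x-y|$ attains a positive maximum at a pair $(x,y)$. Put $z=x-y\ne0$ and $q=u(\cdot+z)-u$. The maximum points $y'$ of $q$ form a nonempty compact set. Each of them gives another maximizing pair $(y'+z,y')$, and has $y'+z\in\Omega$. If they all lay in $\Omega$, then $q$ would be harmonic near each of them, and they would also form an open set. This is impossible, so we may assume $y\notin\Omega$.

Maximality in the second variable now gives
\[
u\ge L\,\ell_+,\qquad\text{where }\ell(\xi):=|z|-|x-\xi| .
\]
In particular $y\in\partial\Omega$. For $1<L'<L$ and $b$ large, $\phi=L'\ell+b\ell^2$ lies below $L\ell_+$ near $y$, and
\[
\phi(y)=0,\qquad \Delta\phi(y)=2b-L'(N-1)/|z|>0,\qquad |D\phi(y)|=L'>1 .
\]
This contradicts (i).

\medskip

2. Let $\lambda=\lambda[\Omega]$ and, following \cite{Weinberger}, let $P=|Du|^2+\frac{2\lambda}Nu$. In $\Omega$ we have
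\[
\Delta P=2\big|D^2u+\tfrac\lambda NI\big|^2\ge0 .
\]
By step 1, $\limsup P\le1$ at $\partial\Omega$, so $P\le1$ in $\Omega$. On the other hand, (ii) says that $\int_\Omega P=\frac{N+2}N\lambda V\ge|\Omega|$. Hence $P\equiv1$ and $D^2u\equiv-\frac\lambda NI$. Thus $u=\frac\lambda{2N}(s^2-|x-x_0|^2)$ in $\Omega$ for some $s$ and $x_0$, and $\Omega=B_s(x_0)$. Finally, $P\equiv1$ means $\lambda s=N$, so $s=r_*$ by \eqref{eq:lambda}.
\end{proof}

\section{Viscosity Solutions and the Reflection Property}\label{sec:visc}

\subsection{Basic Definitions}

\begin{DEF}\label{def:visc}
Let $u(\cdot,t)=u[\Omega_t]$ and $\lambda(t)=\lambda[\Omega_t]$, and suppose that $u$ and $\Gamma_t$ vary continuously. We call $u$ a \emph{viscosity solution} of \eqref{PV} if the following holds whenever $0<\e<t_0$, $x_0\in\Gamma_{t_0}$, $Q=\overline{B_\e(x_0)}\times[t_0-\e,t_0]$, and $\phi\in C^{2,1}(Q)$ vanishes at $(x_0,t_0)$.
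\begin{enumerate}[(i)]
\item If $\phi\le u$ in $Q$ and $-\Delta\phi(x_0,t_0)\le\lambda(t_0)$, then $\phi_t\ge(|D\phi|^2-1)|D\phi|$ at $(x_0,t_0)$.
\item If $\phi\ge u$ in $Q\cap\{x\in\overline{\Omega_t}\}$ and $-\Delta\phi(x_0,t_0)\ge\lambda(t_0)$, then $\phi_t\le(|D\phi|^2-1)|D\phi|$ at $(x_0,t_0)$.
\end{enumerate}
\end{DEF}

In \cite{FK} a viscosity solution is one that strict classical sub- and supersolutions cannot cross. That property follows from Definition~\ref{def:visc}. Indeed, a crossing produces a first contact. The contact cannot occur where $u>0$, since the Laplacians are strictly ordered there, and (i) and (ii) exclude it on the free boundary.

\medskip

We write $d_H$ for Hausdorff distance and $d_\Omega=\dist(\cdot,\Omega)-\dist(\cdot,\Omega^c)$ for the signed distance function, and we set
\[
\tdist(\Omega,\Omega'):=\int_{\Omega\triangle\Omega'}|d_\Omega|=\int_{\Omega'}d_\Omega-\int_\Omega d_\Omega .
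\]
Let $\St_r$ be the class of bounded open sets that are star-shaped with respect to every point of $B_r$.

\begin{lem}\label{lem:star}
If $\Omega\in\St_r$ and $\Omega\subset B_R$, then $\Omega=\{s\theta:\theta\in S^{N-1},\ 0\le s<f_\Omega(\theta)\}$, where $f_\Omega$ has Lipschitz constant at most $R^2/r$. Moreover
\[
|d_\Omega(s\theta)|\le|s-f_\Omega(\theta)|\le\frac Rr\,|d_\Omega(s\theta)|\qquad\text{for all }s\ge0 .
\]
\end{lem}

In particular, a set in $\St_r$ is determined by its closure, and two such sets that agree almost everywhere are equal. At each $y\in\partial\Omega$ there is the exterior cone $\{y+t(y-z):t\ge0,\ z\in B_r\}$. The H\"older estimate for domains with a uniform exterior cone \cite[Theorem 8.29]{GT} therefore applies to the solution $w\in H^1_0(\Omega)$ of $-\Delta w=1$, extended by zero. It gives
\begin{equation}\label{eq:holder}
\|w\|_{C^{0,\alpha}(\R^N)}\le C(N,r,R)\qquad\text{for some }\alpha=\alpha(N,r,R)\in(0,1).
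\end{equation}

\subsection{Sets with $\rho$-Reflection}

\begin{DEF}[\cite{FK}]\label{def:reflection}
A bounded open set $\Omega\supset B_\rho$ has \emph{$\rho$-reflection} if, for every unit vector $\nu$ and every $s>\rho$, the mirror image of $\Omega\cap\{x\cdot\nu>s\}$ in the hyperplane $\{x\cdot\nu=s\}$ is contained in $\Omega$.
\end{DEF}

It is convenient to express this through pairs of points. Write
\[
y\lhd x\qquad\text{if}\qquad|x|^2-|y|^2>2\rho|x-y| .
\]
The hyperplane bisecting $x$ and $y$ has $\nu=\frac{x-y}{|x-y|}$ and $s=\frac{|x|^2-|y|^2}{2|x-y|}$. So the condition on mirror images says exactly that
\begin{equation}\label{eq:order}
x\in\Omega\ \text{ and }\ y\lhd x\quad\Longrightarrow\quad y\in\Omega .
\end{equation}
The relation $\lhd$ is open. Also, $ax\lhd x$ whenever $|x|>\rho$ and $a<1$ is close to $1$.

\begin{lem}\label{lem:reflection}
Let $\Omega$ have $\rho$-reflection, and suppose $m:=\dist(0,\Omega^c)>\rho$. Then
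\begin{enumerate}[(a)]
\item $d_\Omega(y)<d_\Omega(x)$ whenever $y\lhd x$;
\item $\Omega\subset B_{3m}$, and $\Omega\in\St_r$ with $r=(m^2-\rho^2)^{1/2}$.
\end{enumerate}
\end{lem}

From now on $\Omega_0$ and $\rho$ are as in Theorem~\ref{thm:intro}. Fix $\rho_1\in(\rho,\rho_*]$ with $B_{\rho_1}\subset\Omega_0$, put $r_1=(\rho_1^2-\rho^2)^{1/2}$ and $K=3\rho_1/r_1$, and define
\[
\K:=\{\Omega:\ \Omega\text{ has $\rho$-reflection},\ B_{\rho_1}\subset\Omega,\ \J(\Omega)\le\J(\Omega_0)\}.
\]
For $\Omega\in\K$ the radius $m$ satisfies $m\ge\rho_1$ and $|B_m|\le\J(\Omega_0)$. By the two lemmas, the members of $\K$ therefore lie in a fixed ball, belong to $\St_{r_1}$, and satisfy
\begin{equation}\label{eq:radial}
|d_\Omega(s\theta)|\le|s-f_\Omega(\theta)|\le K|d_\Omega(s\theta)| .
\end{equation}
We give $\K$ the metric $\delta(\Omega,\Omega')=\max|f_\Omega-f_{\Omega'}|$. Constants denoted by $C$ depend only on $N$, $V$, $\rho$, $\rho_1$ and $\J(\Omega_0)$, and $\|\cdot\|_2$ is the norm of $L^2(S^{N-1})$.

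\begin{lem}\label{lem:class}
The space $\K$ is compact, and $\lambda$, $\J$, $G$ and $\tdist$ are continuous on it. For $\Omega,\Omega'\in\K$ and $\delta=\delta(\Omega,\Omega')$ we have:
\begin{enumerate}[(a)]
\item $d_H(\partial\Omega,\partial\Omega')\le\delta$ and $d_H(\Omega,\Omega')\le\delta\le Kd_H(\Omega,\Omega')$;
\item $\|u[\Omega]\|_{C^{0,\alpha}}\le C$ and $\|u[\Omega]-u[\Omega']\|_\infty\le C\delta^\alpha$;
\item $\tdist(\Omega,\Omega')$ is comparable to $\|f_\Omega^\beta-f_{\Omega'}^\beta\|_2^2$, where $\beta=\frac{N+1}2$, with constants depending only on $N$ and $K$;
\item $\delta^{N+1}\le C\|f_\Omega-f_{\Omega'}\|_2^2\le C\,\tdist(\Omega,\Omega')$.
\end{enumerate}
\end{lem}

\section{Gradient Flow}\label{sec:flow}

\subsection{Discrete Gradient Flow Scheme}
The following is the scheme of \cite{FK}. Its distance term comes from \cite{ATW,LS}. Fix any $r_0\in(0,r_1]$.

\begin{DEF}\label{def:scheme}
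A \emph{discrete flow} with parameters $h,M>0$ is a sequence of sets $\omega_0,\omega_1,\dots$ such that $\omega_{k+1}$ minimizes
\begin{equation}\label{eq:step}
\J(\omega)+\frac1h\,\tdist(\omega_k,\omega)\quad\text{among }\omega\in\St_{r_0}\text{ with }d_H(\omega,\omega_k)\le Mh .
\end{equation}
We write $\omega(t)=\omega_k$ for $kh\le t<(k+1)h$.
\end{DEF}

We will send $h\to0$ and $M\to\infty$, so we assume throughout that $h<\rho_1-\rho$ and $M\ge K$.

\medskip

Consider one step, starting from $\omega_k=\Omega\in\K$, and put $d=d_\Omega$ and $g=1+d/h$. By a \emph{pair} $(v,E)$ we mean a measurable set $E\subset\{d\le Mh\}$ together with a function $0\le v\in H^1(\R^N)$ that vanishes a.e.\ outside $E$. The \emph{relaxed problem} is to minimize
\[
\E(v,E):=\int|Dv|^2+\int_Eg\qquad\text{among pairs with }\int v=V .
\]
Each competitor $\omega$ in \eqref{eq:step} gives such a pair $(u[\omega],\omega)$, and on these pairs the two functionals differ by the constant $\frac1h\int_\Omega d$.

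\begin{lem}\label{lem:polar}
\textup{(Polarization)} The relaxed problem has a minimizer. Every minimizer agrees a.e.\ with $(u[\omega],\omega)$ for some set $\omega$ that has $\rho$-reflection and satisfies
\begin{equation}\label{eq:between}
B_{\rho_1-h}\subset\{d<-h\}\subset\omega\subset\{d\le Mh\}.
\end{equation}
\end{lem}

\begin{proof}
1. For a given $v$, an optimal choice of $E$ is $\{v>0\}\cup\{g<0\}$. So we have to minimize $\int|Dv|^2+\int_{\{v>0\}}g_+$. A minimizing sequence is supported in a fixed bounded set, so a subsequence converges weakly in $H^1$, strongly in $L^2$, and a.e. By weak lower semicontinuity and Fatou's lemma the limit is a minimizer.

\medskip

2. Let $(v,E)$ be any minimizer. Let $\Pi=\{x\cdot\nu>s\}$ with $|\nu|=1$ and $s>\rho$, and let $\sigma$ be the reflection in $\partial\Pi$. Put $A=(E\cap\Pi)\setminus\sigma E$ and
\[
E^\sigma=(E\setminus A)\cup\sigma A,\qquad
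v^\sigma=\begin{cases}\min\{v,v\circ\sigma\}&\text{in }\Pi,\\ \max\{v,v\circ\sigma\}&\text{outside }\Pi.\end{cases}
\]
Then $v^\sigma$ vanishes a.e.\ outside $E^\sigma$. Its two pieces have the same trace on $\partial\Pi$, so $v^\sigma\in H^1$. For a.e.\ $x$, passing from $v$ to $v^\sigma$ either keeps or exchanges the values of $(v,|Dv|)$ at $x$ and $\sigma x$. Hence $\int v$ and $\int|Dv|^2$ are unchanged.

By Lemma~\ref{lem:reflection}(a) we have $d\circ\sigma<d$ in $\Pi$. Therefore $E^\sigma\subset\{d\le Mh\}$, and
\[
0\le\E(v^\sigma,E^\sigma)-\E(v,E)=\frac1h\int_A(d\circ\sigma-d)
\]
forces $|A|=0$. That is, $\sigma(E\cap\Pi)\subset E$ up to a null set.

\medskip

3. Replace $E$ by its set of points of density one. By step 2, $E$ now satisfies \eqref{eq:order}. It lies in the closed set $\{d\le Mh\}$, and by minimality it contains the open set $\{g<0\}=\{d<-h\}$. Let $\omega$ be the interior of $E$. Then \eqref{eq:between} holds, and in particular $\overline{B_\rho}\subset\omega$.

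For each $x\in E$ the open set $\{y:y\lhd x\}$ lies in $E$, and hence in $\omega$. It follows that $\omega$ has $\rho$-reflection and, on taking $y=ax$, that $E\subset\overline\omega$. By Lemmas \ref{lem:reflection}(b) and~\ref{lem:star}, $\partial\omega$ is a Lipschitz radial graph, so $E=\omega$ a.e. The functions $v(\cdot/a)$, $a<1$, have compact support in $\omega$ and tend to $v$ in $H^1$ as $a\uparrow1$. Thus $v\in H^1_0(\omega)$, and minimality gives $v=u[\omega]$.
\end{proof}

\subsection{Barrier Properties for One Step}
The next lemma says, in the viscosity sense, that the discrete velocity $d/h$ equals $\min\{|Du|^2-1,M\}$ on $\partial\omega$.

\begin{lem}\label{lem:barrier}
Let $\omega$ be as in Lemma~\ref{lem:polar}, let $u=u[\omega]$ and $\lambda=\lambda[\omega]$, and let $\phi$ be $C^2$ near $x_0$.
\begin{enumerate}[(i)]
\item If $u-\phi$ has a local minimum at $x_0$ and $-\Delta\phi(x_0)<\lambda$, then $u(x_0)=0$ and
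\[
d(x_0)\ge h\min\{|D\phi(x_0)|^2-1,\,M\}.
\]
\item If the restriction of $u-\phi$ to $\overline\omega$ has a local maximum at $x_0$ and $-\Delta\phi(x_0)>\lambda$, then $u(x_0)=0$ and
\[
d(x_0)\le h\,(|D\phi(x_0)|^2-1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $u$ is continuous by \eqref{eq:holder}. In both cases the second derivative test shows $x_0\notin\omega$, so $u(x_0)=0$, and we may assume $\phi(x_0)=0$. Suppose that the asserted inequality fails. Let $B=B_\e(x_0)$ and $\zeta=\e^4-|x-x_0|^4$. Define $(v,E)$ by changing $(u,\omega)$ inside $B$ only, as follows:
\[
\begin{array}{llll}
\text{(i)}&\psi=\phi+\zeta,&v=\max\{u,\psi\},&E=\omega\cup(B\cap\{\psi>0\});\\[3pt]
\text{(ii)}&\psi=\phi-\zeta,&v=\min\{u,\psi_+\},&E=\omega\setminus(B\cap\{\psi\le0\}).
\end{array}
\]
For small $\e$, our supposition gives $|D\psi|^2>g$ and $d<Mh$ in $B$ in case (i), and $|D\psi|^2<g$ in $B$ in case (ii). Since $v=u$ on $\partial B$, we have $w:=v-u\in H^1_0(B)$, and $(v,E)$ is a pair. The function $w$ does not change sign. Looking near $x_0$, we see that $\eta:=\int w$ is positive in case (i) and negative in case (ii).

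We claim that
\begin{equation}\label{eq:pointwise}
|Dv|^2-|Du|^2+g\,(\mathbf 1_E-\mathbf 1_\omega)\le2D\psi\cdot Dw\qquad\text{a.e.\ in }B .
\end{equation}
Outside $E\triangle\omega$, either $v=u$ and both sides vanish, or $v=\psi$ and the left side equals $2D\psi\cdot Dw-|Dw|^2$. On $E\setminus\omega$ we are in case (i), with $u=0$ and $v=\psi$, and the claim reads $g\le|D\psi|^2$. On $\omega\setminus E$ we are in case (ii), with $v=0$, and the claim reads $2D\psi\cdot Du\le|Du|^2+g$, which follows from $|D\psi|^2<g$. Integrating \eqref{eq:pointwise}, we find that as $\e\to0$,
\[
\E(v,E)-\E(u,\omega)\le-2\int_Bw\,\Delta\psi=\big(-2\Delta\phi(x_0)+o(1)\big)\eta .
\]

On the other hand, put $I=\E(u,\omega)-\int_Eg=\lambda V+o(1)$. The pair $(\frac V{V+\eta}v,E)$ has the correct volume, so minimality gives $\int|Dv|^2\ge(1+\eta/V)^2I$. Since $\eta\to0$,
\[
\E(v,E)-\E(u,\omega)=\int|Dv|^2-I\ge\big(2\lambda+o(1)\big)\eta .
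\]
Thus $(\lambda+\Delta\phi(x_0)+o(1))\,\eta\le0$. This is a contradiction, because both factors are positive in case (i) and both are negative in case (ii).
\end{proof}

\subsection{Preservation of the Reflection Property}

\begin{prop}\label{prop:step}
If $\omega_k=\Omega\in\K$, then \eqref{eq:step} has a minimizer. Every minimizer $\omega$ belongs to $\K$, and $(u[\omega],\omega)$ solves the relaxed problem.
\end{prop}

\begin{proof}
Let $\omega$ be as in Lemma~\ref{lem:polar} and put $m=\dist(0,\omega^c)>\rho$. We claim that $m\ge\rho_1$. Otherwise $m<\rho_*$, and Lemma~\ref{lem:reflection}(b) and \eqref{eq:lambda} give
\[
\lambda[\omega]\ge\lambda[B_{3m}]>\frac Nm=-\Delta\phi,\qquad\text{where }\phi:=\frac{m^2-|x|^2}{2m}.
\]
By the maximum principle in $B_m$ we have $\phi\le u[\omega]$ everywhere. Equality holds at a point $x_0\in\partial B_m\setminus\omega$, and $|D\phi(x_0)|=1$. Lemma~\ref{lem:barrier}(i) gives $d(x_0)\ge0$, although $x_0\in B_{\rho_1}\subset\Omega$. This proves the claim.

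It follows that $\omega\in\St_{r_1}\subset\St_{r_0}$. By \eqref{eq:between} and \eqref{eq:radial} we have $\omega\subset\{d\le Mh\}$ and $f_\omega\ge f_\Omega-Kh$, so $d_H(\omega,\Omega)\le Mh$. Thus $\omega$ is admissible in \eqref{eq:step}, and it is a minimizer there because it minimizes over the larger class of pairs. Comparison with $\Omega$ gives
\begin{equation}\label{eq:decay}
\tdist(\Omega,\omega)\le h\big(\J(\Omega)-\J(\omega)\big),
\end{equation}
and so $\omega\in\K$. Any other minimizer of \eqref{eq:step} has the same value of $\E$, and hence also solves the relaxed problem. It therefore agrees a.e.\ with a set $\omega$ of the kind just considered. Both sets belong to $\St_{r_0}$, so they are equal.
\end{proof}

In particular, discrete flows starting in $\K$ exist and never leave $\K$.

\begin{lem}\label{lem:estimates}
There is $C_0=C_0(N,K)$ such that every discrete flow in $\K$ satisfies
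\begin{align}
\tdist(\omega_k,\omega_l)&\le C_0\,(l-k)h\,\big(\J(\omega_k)-\J(\omega_l)\big)\qquad\text{for }k<l,\label{eq:energy}\\
\delta(\omega(s),\omega(t))&\le C\,(|t-s|+h)^{\frac1{N+1}},\label{eq:time}\\
\int_h^\infty G(\omega(t))_+^2\,dt&\le C .\label{eq:dilation}
\end{align}
\end{lem}

\begin{proof}
Write $f_k=f_{\omega_k}$. By the triangle and Cauchy--Schwarz inequalities,
\[
\|f_k^\beta-f_l^\beta\|_2^2\le(l-k)\sum_{i=k}^{l-1}\|f_i^\beta-f_{i+1}^\beta\|_2^2 .
\]
Together with Lemma~\ref{lem:class}(c) and \eqref{eq:decay} this gives \eqref{eq:energy}. Then \eqref{eq:time} follows from Lemma~\ref{lem:class}(d).

For $a<1$ the set $a\omega_{k+1}$ lies in $\omega_{k+1}$, so it gives a competitor in the relaxed problem. The derivative of $\J(a\omega_{k+1})+\frac1h\int_{a\omega_{k+1}}d_{\omega_k}$ at $a=1$ is therefore nonpositive. Computing in polar coordinates and using \eqref{eq:radial}, we get
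\[
h\,G(\omega_{k+1})\le-\int_{S^{N-1}}d_{\omega_k}\big(f_{k+1}(\theta)\theta\big)f_{k+1}(\theta)^N\,d\theta\le C\|f_{k+1}-f_k\|_2 .
\]
By Lemma~\ref{lem:class}(d) and \eqref{eq:decay}, $h\,G(\omega_{k+1})_+^2\le C(\J(\omega_k)-\J(\omega_{k+1}))$. Summing over $k$ gives \eqref{eq:dilation}.
\end{proof}

\subsection{The Continuum Limit}

\begin{prop}\label{prop:limit}
Let $\omega^j(t)$ be discrete flows in $\K$ with parameters $h_j\to0$ and $M_j\to\infty$. If $\omega^j(t)\to\Omega_t$ in $\K$, locally uniformly in $t\ge0$, then $u(\cdot,t)=u[\Omega_t]$ is a viscosity solution of \eqref{PV}.
\end{prop}

\begin{proof}
By \eqref{eq:time} and Lemma~\ref{lem:class}, $u$ and $\Gamma_t$ vary continuously. Moreover $u^j(\cdot,t):=u[\omega^j(t)]$ and $\lambda[\omega^j(t)]$ converge locally uniformly to $u$ and $\lambda(t)$.

Let $\phi$ be as in case (i) or (ii) of Definition~\ref{def:visc}. Replace it by
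\[
(1\mp\gamma)\phi\mp|x-x_0|^4\mp(t-t_0)^2,
\]
with the upper signs in case (i), and let $\gamma\downarrow0$ at the end. We may thus assume that the inequality for $\Delta\phi$ is strict, and that the extremum of $u-\phi$ at $(x_0,t_0)$ is strict.

In case (i), let $(x_j,t_j)$ minimize $u^j-\phi$ over the points of $Q$ with $t\in h_j\mathbb N$. In case (ii), let it maximize $u^j-\phi$ over those of these points for which $x\in\overline{\omega^j(t)}$. By strictness, $(x_j,t_j)\to(x_0,t_0)$. For large $j$ write
\[
h=h_j,\quad\Omega=\omega^j(t_j-h),\quad p=D\phi(x_j,t_j),\quad F=|p|^2-1<M_j,
\]
and choose a unit vector $e$ with $p=|p|e$. By Proposition~\ref{prop:step}, Lemma~\ref{lem:barrier} applies at $x_j$ to the step from $\Omega$ to $\omega^j(t_j)$. In particular $u^j(x_j,t_j)=0$.

\medskip

In case (i) we obtain $d_\Omega(x_j)\ge hF$. Let $y=x_j+hFe$ if $F\ge0$, and let $y$ be a point of $\Omega^c$ nearest to $x_j$ if $F<0$. Either way,
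\[
y\notin\Omega,\qquad|y-x_j|\le h|F|,\qquad p\cdot(y-x_j)\ge hF|p| .
\]
Since $u^j(y,t_j-h)=0$, the choice of $(x_j,t_j)$ gives
\[
0\ge\phi(y,t_j-h)-\phi(x_j,t_j)\ge h\big(F|p|-\phi_t(x_j,t_j)\big)-o(h).
\]

In case (ii) we obtain $d_\Omega(x_j)\le hF$. Let $y=x_j+hFe$ if $F\le0$, and let $y$ be a point of $\overline\Omega$ nearest to $x_j$ if $F>0$. Now $y\in\overline\Omega$, $|y-x_j|\le h|F|$ and $p\cdot(y-x_j)\le hF|p|$. Since $u^j\ge0$,
\[
0\le\phi(y,t_j-h)-\phi(x_j,t_j)\le h\big(F|p|-\phi_t(x_j,t_j)\big)+o(h).
\]
In both cases we divide by $h$ and let $j\to\infty$.
\end{proof}

\section{Convergence to Equilibrium}\label{sec:conv}

\begin{DEF}[\cite{FK}]
A \emph{minimizing movement} with parameter $M$ is a limit of discrete flows starting from $\Omega_0$, along a sequence $h\to0$. An \emph{energy solution} is a limit $\Omega_t$ of minimizing movements along a sequence $M\to\infty$. The same name is given to $u(\cdot,t)=u[\Omega_t]$. Both limits are taken in $(\St_{r_0},d_H)$, locally uniformly in $t\ge0$.
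\end{DEF}

\begin{thm}\label{thm:main}
Let $V>0$ and $0<\rho<\rho_1\le\rho_*$. Let $\Omega_0\supset B_{\rho_1}$ have $\rho$-reflection, and let $0<r_0\le(\rho_1^2-\rho^2)^{1/2}$. Then an energy solution starting from $\Omega_0$ exists, and every such solution has the following properties.
\begin{itemize}
\item[(a)] The profile $u$ is a viscosity solution of \eqref{PV} with $\int u(\cdot,t)=V$. It is H\"older continuous on $\R^N\times[0,\infty)$, and $d_H(\Gamma_s,\Gamma_t)\le C|t-s|^{1/(N+1)}$.
\item[(b)] For all $t\ge0$, the set $\Omega_t$ has $\rho$-reflection, contains $B_{\rho_1}$, and is star-shaped with respect to the ball of radius $(\rho_1^2-\rho^2)^{1/2}$ about the origin. The energy is nonincreasing, and
\[
\frac1{t-s}\,\tdist(\Omega_s,\Omega_t)\le C_0\big(\J(\Omega_s)-\J(\Omega_t)\big)\qquad\text{for }t>s\ge0,
\]
where $C_0$ depends only on $N$ and $\rho_1/\rho$.
\item[(c)] As $t\to\infty$,
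\[
\inf_{|x|\le\rho}\Big(d_H\big(\Omega_t,B_{r_*}(x)\big)+\|u(\cdot,t)-u_*(\cdot-x)\|_\infty\Big)\to0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
1. By Proposition~\ref{prop:step}, discrete flows from $\Omega_0$ exist and take values in the compact space $\K$, on which $\delta$ and $d_H$ are equivalent. The constant in \eqref{eq:time} is independent of $h$ and $M$. The Arzel\`a--Ascoli argument, applied first as $h\to0$ and then as $M\to\infty$, produces an energy solution.

\medskip

2. Let $\Omega_t$ be any energy solution. By a diagonal argument it is a locally uniform limit in $\K$ of discrete flows $\omega^j$ with $h_j\to0$ and $M_j\to\infty$. Proposition~\ref{prop:limit}, \eqref{eq:time} and Lemma~\ref{lem:class} give (a). Part (b) follows from $\Omega_t\in\K$ and \eqref{eq:energy}. Also, by \eqref{eq:dilation} and Fatou's lemma,
\begin{equation}\label{eq:Gint}
\int_0^\infty G(\Omega_t)_+^2\,dt<\infty .
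\end{equation}

\medskip

3. Suppose that $t_n\to\infty$ and $\Omega_{t_n}\to\Omega_\infty$ in $\K$. By compactness and Lemma~\ref{lem:class}, part (c) will follow once we show that $\Omega_\infty=B_{r_*}(x_0)$ with $|x_0|\le\rho$.

The energy decreases to $\J(\Omega_\infty)$. By (b) and Lemma~\ref{lem:class}(d),
\[
\delta(\Omega_{t_n},\Omega_{t_n+t})^{N+1}\le Ct\,\big(\J(\Omega_{t_n})-\J(\Omega_\infty)\big),
\]
so $\Omega_{t_n+t}\to\Omega_\infty$ locally uniformly in $t\ge0$. In view of \eqref{eq:Gint},
\[
G(\Omega_\infty)_+^2=\lim_{n\to\infty}\int_{t_n}^{t_n+1}G(\Omega_t)_+^2\,dt=0 .
\]
Next choose $j(n)\ge n$ so that $\delta(\omega^{j(n)}(t),\Omega_t)\le1/n$ for $t\le t_n+n$, and let $s_n$ be the first multiple of $h_{j(n)}$ after $t_n$. The paths $\omega^{j(n)}(s_n+\cdot)$ are discrete flows in $\K$, and they converge locally uniformly to the constant path $\Omega_\infty$. By Proposition~\ref{prop:limit}, $u[\Omega_\infty]$ is a stationary viscosity solution. Taking $\phi$ independent of $t$ in Definition~\ref{def:visc}(i), we obtain hypothesis (i) of Theorem~\ref{thm:round}. Hence $\Omega_\infty=B_{r_*}(x_0)$ for some $x_0$.

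Finally, $x_0$ minimizes $d_{\Omega_\infty}$. If $|x_0|>\rho$, then $ax_0\lhd x_0$ for some $a<1$, contrary to Lemma~\ref{lem:reflection}(a).
\end{proof}

\begin{rem}\label{rem:compare}
We compare this statement with Theorem 5.1 in the arXiv version of \cite{FK}.
\begin{enumerate}[(i)]
\item The radii $\rho_1$ and $r_0$ do not appear in that statement, but they are fixed at the start of its proof, as $\rho_1=(1+b)\rho$ and some $r_0<b\rho$. These choices satisfy our hypotheses. The inclusion $\overline{B_\rho}\subset\Omega_0$ is in any case necessary if $\Gamma_t$ is to stay away from $B_\rho$.
\item The dissipation estimate is displayed there without the square, and with a constant labelled by $\rho$ and $N$. The estimate proved in \cite[Section 4]{FK} is the one in (b), with a constant that depends on $N$, $r_0$ and an outer radius.
\item The formula for $r_*$ is misprinted there. Ours agrees with \cite{Feldman}.
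\end{enumerate}
\end{rem}

\appendix

\section{Geometric Properties}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $p(x)=\inf\{a>0:x\in a\Omega\}$. Star-shapedness gives $a\Omega+bB_r\subset(a+b)\Omega$ for $a,b>0$, so $p(x+z)\le p(x)+|z|/r$. Thus $p$ is $1/r$-Lipschitz, $\Omega=\{p<1\}$ and $\partial\Omega=\{p=1\}$. On the sphere, $f_\Omega=1/p\le R$ has Lipschitz constant at most $R^2/r$. The first displayed inequality holds because $f_\Omega(\theta)\theta\in\partial\Omega$. The second holds because
\[
|s-f_\Omega(\theta)|=f_\Omega(\theta)\,|p(s\theta)-1|\le R\,|d_\Omega(s\theta)|/r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reflection}]
(a) Let $\sigma$ be the reflection exchanging $x$ and $y$. If $z\in\Omega$ is strictly closer to $x$ than to $y$, then $\sigma z\in\Omega$ and $|y-\sigma z|=|x-z|$. Hence $\dist(y,\Omega)\le\dist(x,\Omega)$. If $z\notin\Omega$ is strictly closer to $y$ than to $x$, then $\sigma z\notin\Omega$. Hence $\dist(x,\Omega^c)\le\dist(y,\Omega^c)$. So $d_\Omega(y)\le d_\Omega(x)$ whenever $y\lhd x$.

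Strictness follows because $\lhd$ is open. If $x\notin\Omega$, there are points $x'$ arbitrarily near $x$ with $d_\Omega(x')<d_\Omega(x)$, and we apply the weak inequality to $y\lhd x'$. If $x\in\Omega$, then $y\in\Omega$. There are then points $y'$ arbitrarily near $y$ with $d_\Omega(y')>d_\Omega(y)$, and we apply it to $y'\lhd x$.

\medskip

(b) Take $y\notin\Omega$ with $|y|=m$. If $|x|\ge3m$, then $|x|^2-|y|^2\ge2m(|x|+|y|)>2\rho|x-y|$, so $x\notin\Omega$ by \eqref{eq:order}.

Now let $y\notin\Omega$ be arbitrary, let $z\in B_r$, and put $e=(y-z)/|y-z|$. The line through $z$ and $y$ passes within $|z|$ of the origin, and $y\cdot e>0$. Therefore $y\cdot e\ge(|y|^2-|z|^2)^{1/2}>\rho$. For every $t>0$ it follows that $y\lhd y+te$, and so $y+te\notin\Omega$. A ray from $z$ that has left $\Omega$ thus never returns, which means that $\Omega\in\St_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
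Write $f=f_\Omega$ and $f'=f_{\Omega'}$.

\medskip

(a) The upper bounds on $d_H$ follow by comparing points on the same ray. If $f'(\theta)>f(\theta)$, then \eqref{eq:radial} gives $f'(\theta)-f(\theta)\le Kd_\Omega(f'(\theta)\theta)\le Kd_H(\Omega,\Omega')$. The other case is symmetric.

\medskip

(b) With $a=1+\delta/\rho_1$ we have $\Omega'\subset a\Omega$ and $\Omega\subset a\Omega'$. Since $\lambda\le\lambda[B_{\rho_1}]$, scaling gives
\begin{equation}\label{eq:cont}
|\lambda[\Omega]-\lambda[\Omega']|+|\Omega\triangle\Omega'|\le C\delta .
\end{equation}
Let $w=u[\Omega]/\lambda[\Omega]$ and $w'=u[\Omega']/\lambda[\Omega']$. By the maximum principle and \eqref{eq:holder}, $w'(x)\le a^2w(x/a)\le w(x)+C\delta^\alpha$, and the same holds with $w$ and $w'$ exchanged. This proves (b). The continuity assertions follow from \eqref{eq:cont} and (a).

\medskip

(c) Write $\tdist(\Omega,\Omega')$ in polar coordinates. By \eqref{eq:radial}, the radial integral is comparable to $\int|s-f|\,s^{N-1}ds$, taken over the interval between $f$ and $f'$. This integral is comparable to $(f-f')^2\max\{f,f'\}^{N-1}$; for the lower bound, keep only the outer half of the interval. The last quantity is comparable to $(f^\beta-f'^\beta)^2$.

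\medskip

(d) The second inequality follows from (c), since $f,f'\ge\rho_1$. For the first, $f-f'$ is uniformly bounded and Lipschitz, so $|f-f'|\ge\delta/2$ on a spherical cap of measure at least $\delta^{N-1}/C$.

\medskip

It remains to prove compactness. By Arzel\`a--Ascoli, any sequence in $\K$ has a subsequence $\Omega^j$ whose radial functions converge uniformly. The limit is the radial function of an open set $\Omega\supset B_{\rho_1}$. The proof of \eqref{eq:cont} applies to $\Omega$ and shows that $\J(\Omega)\le\J(\Omega_0)$. If $x\in\Omega$ and $y\lhd x$, choose $a>1$ with $ay\lhd x$. For large $j$ we have $x\in\Omega^j$, and hence $ay\in\Omega^j$. So $ay\in\overline\Omega$ and $y\in\Omega$. Thus $\Omega\in\K$.
\end{proof}

\end{document}
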